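\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\SD}{\Sigma_D}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Nonradial minimizers in cones of arbitrary aperture]{Nonradial minimizers for overdetermined and isoperimetric problems in cones of arbitrary aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iacopetti, Pacella and Weth proved that the relative torsional energy in the cone over a smooth domain $D\subset\S^{N-1}$ has a nonradial volume-constrained minimizer if $\lambda_1(D)<N-1$ and $D$ has less than half the measure of the sphere. We show that the bound on the measure can be dropped as soon as $\partial D$ has one non-flat point of nonnegative mean curvature. No weaker condition on the second fundamental form at a point suffices; in particular, the spectral hypothesis alone is not enough. For simply connected $D\subset\S^2$ we replace the bound on the measure by a necessary and sufficient condition. We also obtain nonradial solutions of the overdetermined problem in some cones without minimizers, and we treat the relative isoperimetric problem.
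\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence and the symmetry of optimal domains for the torsion problem, and for the relative perimeter, inside a cone.

Let $N\ge3$, let $D$ be a smooth proper domain of $\S^{N-1}$ and let $\SD:=\{sq;\ q\in D,\ s>0\}$. We write $|D|:=\HH_{N-1}(D)$ and denote by $\theta_+$ the measure of a hemisphere. Given $\Omega\subset\SD$, put $\Gamma_\Omega:=\partial\Omega\cap\SD$ and $\Gamma_{1,\Omega}:=\partial\Omega\cap\partial\SD$. The overdetermined problem under study is
\begin{equation}\label{eq:over}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
u=0,\quad \frac{\partial u}{\partial\nu}=-c<0&\text{on }\Gamma_\Omega,\\
\frac{\partial u}{\partial\nu}=0&\text{on }\Gamma_{1,\Omega}\setminus\{0\}.
\end{cases}
\end{equation}
It is the Euler--Lagrange equation, at fixed volume, of the torsional energy
\[
\E(\Omega;\SD):=\min\Big\{\frac12\int_{\SD}|\nabla v|^2\,dx-\int_{\SD}v\,dx;\ v\in H^1(\SD),\ v=0\text{ q.e. on }\SD\setminus\Omega\Big\}.
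\]
The minimum is attained only at the torsion function $u_\Omega$. By a \emph{minimizer} we mean a quasi-open set which minimizes $\E(\cdot\,;\SD)$ among the quasi-open subsets of $\SD$ of the same volume. By scaling, the value of the volume is irrelevant.

We call a bounded domain $\Omega\subset\SD$ a \emph{solution domain} if $\HH_{N-1}(\Gamma_{1,\Omega})>0$, $\Gamma_\Omega$ is smooth outside a relatively closed singular set, and $\partial u_\Omega/\partial\nu$ is a negative constant on the smooth part. The singular set is required to be empty if $N<d^*$, discrete if $N=d^*$, and of Hausdorff dimension at most $N-d^*$ if $N>d^*$. Here $d^*\in\{5,6,7\}$ is the critical dimension of the one-phase problem. (According to the recent preprint \cite{O}, $d^*=7$; we do not use this.)

The spherical sectors $\SD\cap B_R(0)$ are always solution domains. In convex cones, Pacella and Tralli \cite{PT} showed that the only other sufficiently regular ones are half-balls on flat parts of $\partial\SD$. For nonconvex cones, Iacopetti, Pacella and Weth proved the following result, where $\lambda_1(D)$ is the first nontrivial Neumann eigenvalue of $-\Delta_{\S^{N-1}}$ on $D$.

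\begin{theorem}[{\cite[Theorem 1.2]{IPW}}]\label{thm:IPW}
If $\lambda_1(D)<N-1$ and $|D|<\theta_+$, then there is a minimizer which is a solution domain and is not a spherical sector.
\end{theorem}

The threshold $N-1$ was later found for general nonlinearities in \cite{AIP}. Afonso \cite{A} has recently obtained the analogue of Theorem \ref{thm:IPW} for the first eigenvalue, under the same two hypotheses. The bound on $|D|$ serves only to keep minimizing sequences from escaping to infinity, and our aim is to determine what should replace it.

Let $A_q$ be the second fundamental form of $\partial D$ in $\S^{N-1}$ at $q$, with the sign for which $A_q\ge0$ when $D$ is convex, and let $H(q):=\tr A_q$. We consider an instability condition and a curvature condition:
\begin{itemize}
\item[(I)] either $\lambda_1(D)<N-1$, or $\lambda_1(D)=N-1$ and some corresponding eigenfunction $w$ has $\int_Dw^3\,d\sigma\ne0$;
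\item[(C)] there is $q\in\partial D$ with $H(q)\ge0$ and $A_q\ne0$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{itemize}
\item[(a)] $|D|\le\theta_+$ and {\rm(I)} holds;
\item[(b)] $|D|\ge\theta_+$ and {\rm(C)} holds.
\end{itemize}
Then minimizers exist, each of them is a solution domain (up to a set of zero capacity), and none is a spherical sector. In particular this is true, whatever the measure of $D$, if $\lambda_1(D)<N-1$ and {\rm(C)} holds.
\end{theorem}

Among the domains with $\lambda_1(D)<N-1$, this leaves out only those with $|D|>\theta_+$ and $H<0$ at every non-flat boundary point. One might hope that $\lambda_1(D)<N-1$ is enough by itself. This is false: both the bound $|D|\le\theta_+$ and condition (C) are optimal.

\begin{theorem}\label{thm:sharp}\
\begin{itemize}
\item[(i)] For every $\theta\in(\theta_+,2\theta_+)$ there is a smooth domain $D$ with $|D|=\theta$ and $\lambda_1(D)<N-1$ for which no minimizer exists.
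\item[(ii)] Let $A$ be a symmetric matrix of order $N-2$ with $A=0$ or $\tr A<0$. There is a smooth domain $D$ with $\lambda_1(D)<N-1$, and with $A_q=A$ in an orthonormal frame at some $q\in\partial D$, for which no minimizer exists.
\end{itemize}
\end{theorem}

Thus a value $A$ of the second fundamental form at one point forces the existence of minimizers if and only if $\tr A\ge0$ and $A\neq0$. For simply connected domains of $\S^2$ we get a full characterization. We call a closed set $K\subset\S^2$ \emph{strictly convex} if it spans a convex cone and $\partial K$ contains no arc of a great circle.

\begin{theorem}\label{thm:three}
Let $D\subset\S^2$ be a smooth simply connected proper domain with $\lambda_1(D)<2$ or $|D|\ge2\pi$. Then there is a minimizer which is not a spherical sector if and only if $\S^2\setminus D$ is not strictly convex.
\end{theorem}

In the presence of symmetry, \eqref{eq:over} has nonradial solutions with no assumption on measure or curvature.

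\begin{theorem}\label{thm:sym}
Let $D$ be invariant under a finite group $G\subset O(N)$, and assume that no point of $\partial D$ is fixed by the whole of $G$. If $D$ has a nonconstant $G$-invariant Neumann eigenfunction with eigenvalue less than $N-1$, then there is a solution domain which is not a spherical sector.
\end{theorem}

This covers the tubular domains of \cite[Example A.5]{IPW} for every radius, including cases in which no minimizer exists (see the Appendix). In the Appendix we also exhibit domains with arbitrarily large $\lambda_1(D)$ whose minimizers are nonradial, so that no lower bound on $\lambda_1(D)$ implies radial symmetry.

For the relative perimeter $\PP(\cdot\,;\SD)$ we obtain the following extension of \cite[Theorem 1.3]{IPW}.

\begin{theorem}\label{thm:iso}
Under {\rm(a)} or {\rm(b)}, volume-constrained minimizers of $\PP(\cdot\,;\SD)$ exist, are bounded, and are not spherical sectors. Theorem \ref{thm:three} also holds for $\PP(\cdot\,;\SD)$.
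\end{theorem}

Let us indicate the closest earlier work. Ritor\'e and Rosales \cite{RR} proved that isoperimetric regions exist if $|D|\le\theta_+$, or if the cone has a local supporting hyperplane. For the critical Sobolev quotient, Clapp and Pacella \cite{CP} found nonradial minimizers when $|D|\ge\theta_+$ and the cone has a point of convexity. This is the model for case (b), but (C) allows saddle points, even of zero mean curvature. The first order gain due to positive mean curvature is well known in related problems \cite{AM,F,MPV}. When $H(q)=0$ we need a second order gain, which recalls the role of nonumbilic points in \cite{E}. Our nonexistence results start from the isoperimetric inequality outside convex sets \cite{CGR,FM}; examples of nonexistence for the first eigenvalue in unbounded containers are given in \cite{BV}. If the matrix $A$ in Theorem \ref{thm:sharp} has a positive eigenvalue, the complement of the cone cannot be convex, and we use a blow-up argument.

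Two questions are not settled here. We do not know whether $\lambda_1(D)<N-1$ alone yields a nonradial solution of \eqref{eq:over} in the cones without minimizers. Nor do we treat the case $\lambda_1(D)=N-1$, $|D|<\theta_+$ when all the cubic integrals in (I) vanish.

Section 2 contains the functional setting and two lemmas. In Sections 3 and 4 we construct competitors which do better than the spherical sector and the half-ball, respectively. Section 5 gives an existence criterion, and in Section 6 we study the minimizers and prove Theorems \ref{thm:main} and \ref{thm:sym}. Nonexistence is the subject of Section 7, and the isoperimetric problem that of Section 8. The examples are in the Appendix.

\section{Some preliminaries}

Set $\gamma:=1+\frac2N$. For an open set $U\subset\R^N$, let $X(U)$ be the set of nonnegative $u\in H^1(U)$ with $V(u):=|\{u>0\}|<\infty$, and let
\[
F(u):=2\int_Uu\,dx-\int_U|\nabla u|^2\,dx .
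\]
Optimizing over the multiples of $u$, we see that
\begin{equation}\label{eq:T}
\T(U):=\sup_{u\in X(U)\setminus\{0\}}\frac{F(u)}{V(u)^\gamma}=\sup_{u\in X(U)\setminus\{0\}}\frac{(\int_Uu\,dx)^2}{V(u)^\gamma\int_U|\nabla u|^2\,dx}.
\end{equation}
In a cone, $F/V^\gamma$ is invariant under $u\mapsto t^2u(\cdot/t)$. We call $u\in X(\SD)$ an \emph{extremal} if $V(u)=1$ and $F(u)=\T(\SD)$. Recall that $\E(\Omega;\SD)=-\frac12F(u_\Omega)$ and that $\Omega=\{u_\Omega>0\}$ up to zero capacity \cite{BV}. Hence the minimizers of unit volume are exactly the positivity sets of the extremals.

Since $\SD$ satisfies the cone condition, the Sobolev embedding and scaling give a constant $S$ with $\|u\|_{2N/(N-2)}\le S\|\nabla u\|_2$ on $H^1(\SD)$. Therefore
\begin{equation}\label{eq:sob}
\|u\|_2\le S\,V(u)^{1/N}\|\nabla u\|_2\quad\text{for }u\in X(\SD),\qquad \T(\SD)\le S^2 .
\end{equation}
In particular, the functions with $V(u)\le1$ and $F(u)\ge0$ are bounded in $H^1(\SD)$ in terms of $S$ only.

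Let $u_0(x):=\frac1{2N}(1-|x|^2)_+$. In a cone of solid angle $\theta$ its quotient $F/V^\gamma$ equals
\[
\tau(\theta):=\frac1{N(N+2)}\Big(\frac N\theta\Big)^{2/N}.
\]
Put $\tau_+:=\tau(\theta_+)$ and $\tau_0:=\tau(2\theta_+)=2^{-2/N}\tau_+$. The Saint-Venant inequality states that $\T(\R^N)=\tau_0$, and $F/V^\gamma$ attains this value only at torsion functions of balls (see \cite{T,BZ}). By even reflection $\T(\R^N_+)=\tau_+$, attained only at the functions $\frac1{2N}(\rho^2-|x-z|^2)_+$ with $z\in\partial\R^N_+$. We always have
\begin{equation}\label{eq:lower}
\T(\SD)\ge\max\{\tau(|D|),\tau_+\};
\end{equation}
for the second bound see \cite[Proposition 6.10]{IPW} or \eqref{eq:first} below.

If $G\subset O(N)$ is a finite group leaving $D$ invariant, we denote by $\T^G$ the supremum \eqref{eq:T} restricted to the $G$-invariant functions in $X(\SD)$. A \emph{$G$-extremal} is such a function with $V(u)=1$ and $F(u)=\T^G$. Note that $\T^G\ge\tau(|D|)>\tau_0$. The trivial group is allowed.

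Suppose that, near the support of $u\in X(U)$, the set $U$ coincides with the epigraph $\{x_N>h(x')\}$ of a Lipschitz function. The \emph{flattened} function $v(x',x_N):=u(x',x_N+h(x'))$, extended by zero, belongs to $X(\R^N_+)$. It satisfies $V(v)=V(u)$, $\int v=\int u$ and
\begin{equation}\label{eq:flat}
\int_U|\nabla u|^2dx\ge\int_{\R^N_+}|\nabla v|^2dx-2b_h(v),\qquad b_h(v):=\int_{\R^N_+}\partial_Nv\ \nabla_{x'}v\cdot\nabla h\,dx .
\end{equation}

Let $I_\theta(m):=N(\theta/N)^{1/N}m^{(N-1)/N}$ be the relative perimeter of the sector of solid angle $\theta$ and volume $m$. The first lemma is the classical level set argument of \cite{T}.

\begin{lemma}\label{lem:sym}
Let $u\in X(\SD)\setminus\{0\}$ and $\theta>0$. If $\PP(\{u>t\};\SD)\ge I_\theta(|\{u>t\}|)$ for a.e. $t\in(0,\operatorname{ess\,sup}u)$, then $F(u)\le\tau(\theta)V(u)^\gamma$. If the first inequality is strict for a.e. such $t$, so is the second.
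\end{lemma}

\begin{proof}
Let $\mu(t):=|\{u>t\}|$, $P(t):=\PP(\{u>t\};\SD)$ and $g(t):=-\frac d{dt}\int_{\{u>t\}}|\nabla u|^2dx$. The coarea formula and the Cauchy--Schwarz inequality give $0<P^2\le g\,|\mu'|$ a.e. in $(0,\operatorname{ess\,sup}u)$. Integrating over this interval,
\[
\Big(\int_{\SD} u\,dx\Big)^2=\Big(\int\mu\,dt\Big)^2\le\int g\,dt\int\frac{\mu^2}{P^2}|\mu'|\,dt .
\]
Now use $\int g\,dt\le\|\nabla u\|_2^2$, $\ \mu^2/I_\theta(\mu)^2=\gamma\tau(\theta)\mu^{2/N}$, and $\gamma\int\mu^{2/N}|\mu'|\,dt\le V(u)^\gamma$.
\end{proof}

If $0\le\eta\le1$ and $|\nabla\eta|\le1$, expanding $|\nabla(\eta u)|^2$ gives
\begin{equation}\label{eq:cut}
F(u)\le F(\eta u)+2\int_{\SD\cap\{\eta<1\}}(u+u^2+|\nabla u|^2)\,dx .
\end{equation}

\begin{lemma}\label{lem:cubes}
Let $u\in X(\SD)$ with $V(u)\le1$ and $\|u\|_{H^1}\le M$, and let $L\ge1$. There are a tiling of $\R^N$ by closed cubes $Q$ of side $L$ and functions $u_Q\in X(\SD)$, with $u_Q\le u$ and $u_Q=0$ outside $Q$, such that
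\[
F(u)\le\sum_QF(u_Q)+\frac{C(N,M)}L .
\]
\end{lemma}

\begin{proof}
For $z\in[0,L]^N$ consider the tiling with vertices $z+L\mathbb Z^N$. Let $\eta_z$ be the minimum of $1$ and the distance from the union of its faces. For fixed $x$, the proportion of those $z$ for which $\eta_z(x)<1$ is at most $2N/L$. By Fubini's theorem, the integral in \eqref{eq:cut} with $\eta=\eta_z$ is at most $2N(M+M^2)/L$ for some $z$. Take $u_Q:=\chi_Q\eta_zu$.
\end{proof}

\section{A condition for instability}

For $\lambda<N-1$ the next result follows from the second variation in \cite[Theorem 5.1]{IPW}. We use an explicit family of functions, which also gives the third order term.

\begin{proposition}\label{prop:inst}
Let $w$ be a nonconstant $G$-invariant Neumann eigenfunction of $D$ with eigenvalue $\lambda$. If $\lambda<N-1$, or if $\lambda=N-1$ and $\int_Dw^3d\sigma\neq0$, then $\T^G>\tau(|D|)$.
\end{proposition}

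\begin{proof}
For small $|t|$ put $\varphi:=tw$ and
\[
u_t(rq):=\frac1{2N}\big(1-r^2+2r\sinh\varphi(q)\big)_+,\qquad r>0,\ q\in D .
\]
This function is $G$-invariant, and it is positive exactly for $r<e^{\varphi(q)}$. Let $\Phi(t):=V(u_t)-N^2F(u_t)$. With $W:=\sinh\varphi$ we have
\begin{align*}
\Phi(t)&=\int_D\int_0^{e^\varphi}\Big[1+(r-W)^2+|\nabla W|^2-N(1-r^2+2rW)\Big]r^{N-1}dr\,d\sigma\\
&=\int_D\Big[\frac{e^{N\varphi}\cosh^2\varphi}N\,(1+|\nabla\varphi|^2)-\frac{e^{(N+2)\varphi}}{N+2}\Big]d\sigma ,
\end{align*}
where we used $2We^\varphi=e^{2\varphi}-1$. The last integrand equals
\[
\frac2{N(N+2)}+\frac{|\nabla\varphi|^2-(N-1)\varphi^2}N+\varphi|\nabla\varphi|^2-\frac{2N-1}3\varphi^3+O(t^4).
\]
Testing the equation for $w$ with $w^2$ gives $\int_Dw|\nabla w|^2=\frac\lambda2\int_Dw^3$. Hence
\begin{equation}\label{eq:Phi}
\Phi(t)-\Phi(0)=\frac{\lambda-(N-1)}N\,t^2\int_Dw^2d\sigma+\Big(\frac\lambda2-\frac{2N-1}3\Big)t^3\int_Dw^3d\sigma+O(t^4).
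\end{equation}
For $\lambda=N-1$ the factor in parentheses is $-\frac{N+1}6$. So in both cases $\Phi(t)-\Phi(0)\le-c|t|^3$, with $c>0$, for small $t$ of a suitable sign.

Suppose that $\T^G=\tau(|D|)$. Then $F(u_t)\le\tau(|D|)V(u_t)^\gamma$, with equality at $t=0$. Since $\int_Dw\,d\sigma=0$, we have $V(u_t)-V(u_0)=O(t^2)$. Moreover $\gamma\tau(|D|)V(u_0)^{2/N}=N^{-2}$. Therefore
\[
F(u_t)\le F(u_0)+N^{-2}\big(V(u_t)-V(u_0)\big)+O(t^4),
\]
that is, $\Phi(t)-\Phi(0)\ge-Ct^4$. This is a contradiction.
\end{proof}

\section{A condition on the curvature}

\begin{proposition}\label{prop:curv}
If {\rm(C)} holds, then $\T(\SD)>\tau_+$.
\end{proposition}

\begin{proof}
Fix $q\in\partial D$ and let $U_\e:=(\SD-q)/\e$. This is a translate of $\SD$, so $\T(U_\e)=\T(\SD)$. After a rotation, for small $\e$ the set $U_\e$ coincides in $B_2$ with the epigraph of a function
\[
h_\e(x')=\e a(x')+\e^2p(x')+O(\e^3)\quad\text{in }C^1(\{|x'|\le2\}).
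\]
Here $p$ is a homogeneous cubic polynomial. The Hessian of the quadratic form $a$ is $A_q$, extended by zero in the radial direction; in particular $\Delta a=H(q)$. We first evaluate $V$ and $F$ at the restriction of $u_0$ to $U_\e$.

\medskip\noindent\textbf{Step 1:} expansion for $u_0$.

Write the points of $\S^{N-1}$ as $(\omega\cos\phi,\sin\phi)$ with $\omega\in\S^{N-2}$. For small $s$, the set $\S^{N-1}\cap U_s$ is $\{\phi>\phi_s(\omega)\}$, where $\sin\phi_s=h_s(\omega\cos\phi_s)$. Hence $\phi_s=sa(\omega)+s^2p(\omega)+O(s^3)$. Since $p$ is odd,
\[
\Theta(s):=\HH_{N-1}(\S^{N-1}\cap U_s)=\theta_+-\int_{\S^{N-2}}\int_0^{\phi_s}\cos^{N-2}\phi\,d\phi\,d\omega=\theta_+(1-\beta s)+O(s^3),
\]
where $\beta:=\theta_+^{-1}\int_{\S^{N-2}}a\,d\omega$ is $H(q)$ times a positive dimensional constant. There is no term in $s^2$. As $U_\e/r=U_{\e r}$, polar coordinates give
\begin{equation}\label{eq:VF}
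\begin{aligned}
V(u_0)&=\int_0^1r^{N-1}\Theta(\e r)\,dr=\frac{\theta_+}N\Big(1-\frac N{N+1}\beta\e\Big)+O(\e^3),\\
F(u_0)&=\int_0^1\Big(\frac1N-\frac{N+1}{N^2}r^2\Big)r^{N-1}\Theta(\e r)\,dr\\
&=\frac{\theta_+}{N^2(N+2)}\Big(1-\frac{(N-1)(N+2)}{(N+1)(N+3)}\beta\e\Big)+O(\e^3).
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{eq:first}
\frac{F(u_0)}{V(u_0)^\gamma}=\tau_+\Big(1+\frac{4(N+2)}{(N+1)(N+3)}\beta\e+O(\e^2)\Big),
\end{equation}
which proves the proposition if $H(q)>0$.

\medskip\noindent\textbf{Step 2:} the case $H(q)=0$, $A_q\ne0$.

Now \eqref{eq:VF} gives $F(u_0)=\tau_+V(u_0)^\gamma+O(\e^3)$. We gain a term of order $\e^2$ because $u_0$ violates the Neumann condition at order $\e$. Let $\psi(x):=a(x')u_0(x)$. On $\partial U_\e\cap B_1$ we have
\[
x\cdot\nu\,d\HH_{N-1}=(x'\cdot\nabla h_\e-h_\e)\,dx'=(\e a+O(\e^2))\,dx' .
\]
Since $-\Delta u_0=1$ in $B_1$ and $\psi=0$ on $\partial B_1$, the divergence theorem yields
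\[
\int_{U_\e}(\psi-\nabla u_0\cdot\nabla\psi)\,dx=\frac1N\int_{\partial U_\e\cap B_1}\psi\,x\cdot\nu\,d\HH_{N-1}=c_1\e+O(\e^2),
\]
where $c_1:=\frac1N\int a(x')^2u_0(x',0)\,dx'>0$. Let $c_2:=\int_{B_1}|\nabla\psi|^2dx$ and $t:=c_1\e/c_2$. For small $\e$, the function $u_0+t\psi=u_0(1+ta)$ is nonnegative and has the same positivity set as $u_0$. Moreover
\[
F(u_0+t\psi)\ge F(u_0)+2t\big(c_1\e+O(\e^2)\big)-c_2t^2=\tau_+V(u_0)^\gamma+\frac{c_1^2}{c_2}\e^2+O(\e^3).
\]
Hence $\T(U_\e)>\tau_+$ for small $\e$.
\end{proof}

\section{Existence of volume-constrained minimizers}

Set $\tau_G:=\tau_0$ if no point of $\partial D$ is fixed by the whole of $G$, and $\tau_G:=\tau_+$ otherwise. For the trivial group the next result is \cite[Theorem 6.8]{IPW}. Our proof is a direct form of the concentration-compactness argument \cite{L}.

\begin{theorem}\label{thm:exist}
If $\T^G>\tau_G$, then a $G$-extremal exists.
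\end{theorem}

\begin{proof}
\textbf{Step 1:} for every $M$ there are numbers $\delta_n\to0$ such that
\begin{equation}\label{eq:far}
F(u)\le\tau_GV(u)+\delta_n
\end{equation}
for all $G$-invariant $u\in X(\SD)$ with $V(u)\le1$, $\|u\|_{H^1}\le M$ and $u=0$ in $B_n$.

Apply Lemma \ref{lem:cubes} with $L=\sqrt n$ and $n$ large, and consider a cube $Q$ with $u_Q\ne0$. If $Q$ does not meet $\partial\SD$, then $u_Q\in X(\R^N)$ and $F(u_Q)\le\tau_0V(u_Q)$.

Otherwise $Q$ contains a point $x_0\in\partial\SD$, and $|x_0|\ge n/2$. In a neighborhood of $Q$ the cone is then the epigraph, over $T_{x_0}\partial\SD$, of a function $h$ with $|\nabla h|\le Cn^{-1/2}$. By \eqref{eq:flat} and \eqref{eq:T},
\[
F(u_Q)\le(1+Cn^{-1/2})\,\tau_+V(u_Q)^{2/N}\,V(u_Q).
\]
We claim that $\tau_+V(u_Q)^{2/N}\le\tau_G$. This is clear if $\tau_G=\tau_+$. In the other case $\min_{q\in\partial D}\max_{g\in G}|gq-q|>0$. Thus, for large $n$, some $g\in G$ moves $x_0$ by more than $2\operatorname{diam}Q$, and $gQ\cap Q=\emptyset$. The invariance of $u$ gives $V(u_Q)\le\frac12$, and the claim follows. Summing over the cubes we get \eqref{eq:far}.

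\medskip\noindent\textbf{Step 2:} conclusion.

Let $u_k$ be $G$-invariant with $V(u_k)=1$ and $F(u_k)\to\T^G$. This sequence is bounded in $H^1(\SD)$. Fix $n$. On one of the $n$ disjoint shells of width $2$ which fill $B_{3n}\setminus B_n$, the integral of $u_k+u_k^2+|\nabla u_k|^2$ is at most $C/n$. Let $R$ be the middle radius of this shell and let $\eta(x):=\min\{1,||x|-R|\}$. Denote by $u_k'$ and $u_k''$ the parts of $\eta u_k$ inside and outside $B_R$. Both are $G$-invariant and bounded in $H^1$, and $V(u_k')+V(u_k'')\le1$. By \eqref{eq:cut} and \eqref{eq:far},
\[
F(u_k)\le\T^GV(u_k')+\tau_GV(u_k'')+\delta_n+\frac Cn\le\tau_G+(\T^G-\tau_G)\,|\{u_k>0\}\cap B_{3n}|+\delta_n+\frac Cn .
\]
Since $\T^G>\tau_G$, it follows that $\lim_n\limsup_k|\{u_k>0\}\setminus B_{3n}|=0$. By H\"older's inequality and Rellich's theorem, a subsequence converges to some $u$ in $L^1(\SD)$, a.e., and weakly in $H^1(\SD)$. The limit is $G$-invariant, with $V(u)\le1$ and $F(u)\ge\T^G$. Hence it is a $G$-extremal.
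\end{proof}

\section{Properties of minimizers and proof of Theorems \ref{thm:main} and \ref{thm:sym}}

We begin with boundedness. In Section 7 we shall need it in a form which is uniform with respect to the cone.

\begin{proposition}\label{prop:bound}
Every $G$-extremal has bounded support. Every extremal is supported in a ball whose radius $R_0$ depends only on $N$ and on the Sobolev constant $S$.
\end{proposition}

\begin{proof}
Let $u$ be a $G$-extremal and $\Omega:=\{u>0\}$. All balls below are centered at a point $y$, which is arbitrary if $G$ is trivial and is the origin otherwise. Constants depend only on $N$ and $S$. We claim that there is $\delta>0$ such that
\begin{equation}\label{eq:clear}
|\Omega\setminus B_R|\le\delta\quad\Longrightarrow\quad u=0\ \text{ outside }B_{R+2}.
\end{equation}
Put $e(s):=\int_{\SD\setminus B_s}(|\nabla u|^2+u^2+\chi_\Omega)\,dx$, so that $e\le C$. For $0<\rho\le\frac12$ let $Z_j:=\SD\setminus B_{s+j\rho}$, $j=1,2$. Take a radial cut-off $\eta$ with $\eta=1$ on $B_{s+\rho}$, $\eta=0$ on $Z_2$ and $|\nabla\eta|\le1/\rho$. Then
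\[
F(\eta u)\le\T^GV(\eta u)\le F(u)-\tau_0|\Omega\cap Z_2| .
\]
Expanding $F(\eta u)$ we obtain
\[
\tau_0|\Omega\cap Z_2|+\int_{Z_2}|\nabla u|^2dx\le\int_{Z_1}\Big(2u+\frac2\rho u|\nabla u|+\frac{u^2}{\rho^2}\Big)dx ,
\]
whence $e(s+2\rho)\le C\rho^{-2}e(s)^{1/2}\|u\|_{L^2(Z_1)}$. Next apply \eqref{eq:sob} to $\zeta u$, where $\zeta$ is a cut-off with $\zeta=0$ on $B_s$, $\zeta=1$ on $Z_1$ and $|\nabla\zeta|\le1/\rho$. This gives $\|u\|_{L^2(Z_1)}\le C\rho^{-1}|\Omega\setminus B_s|^{1/N}e(s)^{1/2}$. Altogether,
\[
e(s+2\rho)\le C\rho^{-3}|\Omega\setminus B_s|^{1/N}e(s)\le C\rho^{-3}e(s)^{1+1/N}.
\]
The first inequality gives $e(R+1)\le C\delta^{1/N}$. With $s_j:=R+2-2^{-j}$, the second gives $e(s_{j+1})\le C8^je(s_j)^{1+1/N}$. For small $\delta$, induction yields $e(s_j)\le8^{-Nj}e(s_0)$. Thus $e(R+2)=0$, which proves \eqref{eq:clear} and the first assertion.

If $G$ is trivial, Lemma \ref{lem:cubes} gives $\T(\SD)\le\T(\SD)\sup_QV(u_Q)^{2/N}+C/L$. Since $\T(\SD)\ge\tau_+$, for some $L=L(N,S)$ there is a cube $Q$ of side $L$ with $|\Omega\setminus Q|\le\delta$. Now apply \eqref{eq:clear} with $y$ the center of $Q$.
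\end{proof}

For the regularity we use the theory of almost-minimizers. Given $\Lambda>0$ and a ball $B$, put $J_B(v):=\int_B(|\nabla v|^2+\Lambda\chi_{\{v>0\}})\,dx$. Suppose that $u\ge0$ satisfies
\begin{equation}\label{eq:almost}
J_B(u)\le(1+Cr)J_B(v)
\end{equation}
for all balls $B\Subset\SD$ of small radius $r$ and all $v\ge0$ with $v-u\in H_0^1(B)$. Then $u$ is locally Lipschitz in $\SD$ \cite{DT}. Moreover $\partial\{u>0\}\cap\SD$ is a $C^{1,\alpha}$ hypersurface, with $\{u>0\}$ on one side, outside a singular set of the size described in the Introduction \cite{DET}.

\begin{proposition}\label{prop:reg}
Let $u$ be a $G$-extremal. Then $\Omega:=\{u>0\}$ is open, and one of its components $\Omega'$ is a solution domain with $F(u_{\Omega'})\ge\T^G|\Omega'|^\gamma$. If $G$ is trivial, then $\Omega'=\Omega$.
\end{proposition}

\begin{proof}
By uniqueness $u_\Omega$ is $G$-invariant. Thus $F(u_\Omega)\le\T^G=F(u)$, and so $u=u_\Omega$. Set $\Lambda:=\gamma\T^G$ and $\LL:=\Lambda V-F$. Since $t^\gamma\le1+\gamma(t-1)+(t-1)^2$ for $t\ge0$, every $G$-invariant $v\in X(\SD)$ satisfies
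\[
\LL(u)\le\LL(v)+\T^G(V(v)-1)^2 .
\]
Now let $v\in X(\SD)$ be arbitrary and let $m$ be the order of $G$. Arrange the numbers $v(gx)$, $g\in G$, in increasing order as $v_1(x)\le\dots\le v_m(x)$. Each $v_i$ is $G$-invariant, and $|V(v_i)-1|\le m\,|\{v>0\}\triangle\Omega|$. The sorting can be done by finitely many replacements of two functions by their minimum and maximum. Hence $v_i\in X(\SD)$ and $\sum_i\LL(v_i)=m\LL(v)$. Averaging over $i$ we find
\begin{equation}\label{eq:quasi}
\LL(u)\le\LL(v)+C\,|\{v>0\}\triangle\Omega|^2\qquad\text{for all }v\in X(\SD).
\end{equation}

Suppose that $v=u$ outside a ball $B\Subset\SD$ of radius $r\le1$, and let $Z:=B\cap\{u+v>0\}$. By \eqref{eq:quasi} and the inequalities of H\"older and Poincar\'e,
\[
J_B(u)-J_B(v)\le Cr|Z|^{1/2}\|\nabla(u-v)\|_2+Cr^N|Z|\le Cr\big(J_B(u)+J_B(v)\big).
\]
This gives \eqref{eq:almost} for small $r$. In particular $\Omega$ is open.

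Near a regular point of $\Gamma_\Omega$ the function $u$ is $C^{1,\alpha}$ up to the boundary, because $-\Delta u=1$ in $\Omega$. Let $Y$ be a smooth vector field supported near such a point, and let $v^t:=u\circ(\mathrm{id}+tY)^{-1}$. Then $|\{v^t>0\}\triangle\Omega|=O(t)$, so \eqref{eq:quasi} implies
\[
0=\frac d{dt}\LL(v^t)\Big|_{t=0}=\int_\Omega\operatorname{div}\big[(|\nabla u|^2-2u+\Lambda)Y-2(Y\cdot\nabla u)\nabla u\big]dx=\int_{\Gamma_\Omega}(\Lambda-|\nabla u|^2)\,Y\cdot\nu\,d\HH_{N-1}.
\]
Thus $\partial u/\partial\nu=-\sqrt\Lambda$ on the regular part, which is then smooth by the hodograph method \cite{KN}.

Finally, let $\Omega_i$ be the components of $\Omega$. They are bounded by Proposition \ref{prop:bound}, and $u_{\Omega_i}=u\chi_{\Omega_i}$. Since $\sum_iF(u_{\Omega_i})=\T^G\sum_i|\Omega_i|$, some component $\Omega'$ satisfies
\[
F(u_{\Omega'})\ge\T^G|\Omega'|\ge\T^G|\Omega'|^\gamma .
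\]
If $\Omega'\ne\Omega$, the last inequality is strict, which is impossible when $G$ is trivial. If $\HH_{N-1}(\Gamma_{1,\Omega'})$ were zero, then $u_{\Omega'}$ would have zero trace on $\partial\SD$ and would belong to $X(\R^N)$. This contradicts $\T^G>\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (a), Proposition \ref{prop:inst} gives $\T(\SD)>\tau(|D|)\ge\tau_+$. In case (b), Proposition \ref{prop:curv} gives $\T(\SD)>\tau_+\ge\tau(|D|)$. So in both cases
\begin{equation}\label{eq:strict}
\T(\SD)>\max\{\tau(|D|),\tau_+\}.
\end{equation}
Hence no spherical sector is a minimizer. The other assertions follow from Theorem \ref{thm:exist} and Proposition \ref{prop:reg} with the trivial group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
By Proposition \ref{prop:inst}, $\T^G>\tau(|D|)>\tau_0=\tau_G$. Theorem \ref{thm:exist} and Proposition \ref{prop:reg} yield a solution domain $\Omega'$ with $F(u_{\Omega'})>\tau(|D|)|\Omega'|^\gamma$. It cannot be a spherical sector.
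\end{proof}

\section{Nonexistence of minimizers and proof of Theorems \ref{thm:sharp} and \ref{thm:three}}

Let $K\subset\R^N$ be closed and convex with nonempty interior. Let $E\subset\R^N\setminus K$ be a bounded set of finite perimeter and positive measure. Choe, Ghomi and Ritor\'e \cite{CGR} proved that
\begin{equation}\label{eq:CGR}
\PP(E;\R^N\setminus K)\ge I_{\theta_+}(|E|).
\end{equation}
Fusco and Morini \cite[Theorem 1.2]{FM} proved that equality forces $E$ to be a half-ball resting on a flat part of $\partial K$.

\begin{proposition}\label{prop:concave}
Assume that $\R^N\setminus\SD$ is convex. Then $\T(\SD)=\tau_+$, and a minimizer exists if and only if $\partial\SD$ contains an open piece of a hyperplane. In that case the small half-balls centered on such a piece are minimizers.
\end{proposition}

\begin{proof}
An extremal $u$ has bounded support, so \eqref{eq:CGR} applies to almost all its superlevel sets. Lemma \ref{lem:sym} gives $F(u)\le\tau_+$, with strict inequality if $\partial\SD$ has no flat piece. All the assertions now follow from Theorem \ref{thm:exist} and \eqref{eq:lower}.
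\end{proof}

Next we show that nonexistence persists under perturbations which keep the mean curvature negative, even if they destroy the convexity of the complement.

\begin{proposition}\label{prop:stable}
Assume that no minimizer exists in $\SD$. Let $D_k$ be the domains obtained by moving $\partial D$ along its inner normal by smooth functions $f_k$, with $\|f_k\|_{C^1}\to0$ and $\sup_k\|f_k\|_{C^2}<\infty$. If the mean curvatures of $\partial D_k$ satisfy $H_k\le-\delta$ for some $\delta>0$, then no minimizer exists in $\Sigma_{D_k}$ for large $k$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:exist} and \eqref{eq:lower}, $\T(\SD)=\tau_+$. Suppose that, along a subsequence, there are extremals $u_k$ in $\Sigma_{D_k}$. Then $F(u_k)\ge\tau_+$.

\medskip\noindent\textbf{Step 1:} the supports go to infinity along the boundary.

There are diffeomorphisms $\overline D\to\overline{D_k}$ converging to the identity in $C^1$. Their $1$-homogeneous extensions $\Psi_k:\SD\to\Sigma_{D_k}$ have differentials converging uniformly to the identity. In particular the Sobolev constants of the cones $\Sigma_{D_k}$ are bounded. By Proposition \ref{prop:bound}, $u_k$ is supported in a ball $B_R(y_k)$ with $R$ independent of $k$. This ball meets $\partial\Sigma_{D_k}$, since $F(u_k)>\tau_0$. Enlarging $R$, we may assume that $y_k\in\partial\Sigma_{D_k}$.

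If a subsequence of $(y_k)$ were bounded, a further subsequence of $u_k\circ\Psi_k$ would converge in $L^1$, a.e. and weakly in $H^1$. Its limit $u\in X(\SD)$ would satisfy $V(u)\le1$ and $F(u)\ge\tau_+$, and would be an extremal. Hence $\e_k:=1/|y_k|\to0$.

\medskip\noindent\textbf{Step 2:} convergence to a half-ball.

Choose orthonormal coordinates centered at $y_k$ in which $\Sigma_{D_k}$ coincides, in $B_{2R}$, with the epigraph of a function $h_k$ with $h_k(0)=0$ and $\nabla h_k(0)=0$. The $C^2$ bound on $f_k$ and homogeneity give $|\nabla h_k|+|D^2h_k|\le C\e_k$ for $|x'|\le2R$. The mean curvature of $\partial\Sigma_{D_k}$ at a point $sq$, $q\in\partial D_k$, is $H_k(q)/s$, and it differs from $\Delta h_k$ by $O(\e_k^3)$. Thus, for large $k$,
\begin{equation}\label{eq:lap}
\Delta h_k\le-\tfrac12\delta\e_k\qquad\text{for }|x'|\le2R .
\end{equation}
Let $v_k\in X(\R^N_+)$ be the flattened functions, so that $V(v_k)=1$. By \eqref{eq:flat},
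\begin{equation}\label{eq:sign}
\tau_+\le F(u_k)\le F(v_k)+2b_{h_k}(v_k)\le\tau_++2b_{h_k}(v_k).
\end{equation}
The $v_k$ are bounded in $H^1$ and have uniformly bounded supports. Hence $b_{h_k}(v_k)=O(\e_k)$ and $F(v_k)\to\tau_+$. A subsequence converges in $L^2$, a.e. and weakly in $H^1$ to some $v$ with $V(v)\le1$ and $F(v)\ge\tau_+$. Therefore $F(v)=\tau_+$, the convergence is strong in $H^1$, and
\[
v(x)=\tfrac1{2N}\big(\rho^2-|x-(z,0)|^2\big)_+
\]
for some $\rho>0$ and $z\in\R^{N-1}$.

\medskip\noindent\textbf{Step 3:} the sign of the first order term.

By strong convergence, $b_{h_k}(v_k)=b_{h_k}(v)+o(\e_k)$. Let $B':=\{|x'-z|<\rho\}$. Integrating first in $x_N$ and then by parts in $x'$, we get
\[
b_{h_k}(v)=\frac1{2N^2}\int_{B'}(\rho^2-|x'-z|^2)\,(x'-z)\cdot\nabla h_k\,dx'=\frac1{8N^2}\int_{B'}(\rho^2-|x'-z|^2)^2\,\Delta h_k\,dx' .
\]
By \eqref{eq:lap} this is at most $-c\,\e_k$ with $c>0$. So $b_{h_k}(v_k)<0$ for large $k$, contradicting \eqref{eq:sign}.
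\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $f$ be a norm on $\R^{N-1}$ which is smooth away from $0$, even in $x_1$, and not affine on any open set. Define $D$ by $\SD=\{x_N>-f(x')\}$. By Proposition \ref{prop:concave} there is no minimizer. As in \cite[Proposition 5.2]{IPW}, we test $\lambda_1(D)$ with $w=x_1$, which has zero mean on $D$ and satisfies
\begin{equation}\label{eq:green}
\int_D|\nabla w|^2d\sigma=(N-1)\int_Dw^2d\sigma+\int_{\partial D}w\,\frac{\partial w}{\partial\nu}\,d\HH_{N-2}.
\end{equation}
Here $w\,\partial w/\partial\nu=-x_1\partial_1f/\sqrt{1+|\nabla f|^2}$. This is nonpositive, since $f$ is convex and even in $x_1$, and it is not identically zero. So $\lambda_1(D)<N-1$.

For $f=\kappa|x'|$, $\kappa>0$, we obtain the spherical caps whose principal curvatures equal $-\kappa$. Their measures fill $(\theta_+,2\theta_+)$, which proves (i). For $f=(x_1^4+\dots+x_{N-1}^4)^{1/4}$ we have $D^2f(e_1)=0$, which proves (ii) when $A=0$.

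Let now $\tr A<0$. Put $\kappa:=-\tr A/(N-2)$ and $A^\circ:=A+\kappa\,\mathrm{Id}$, and let $D$ be the cap with curvatures $-\kappa$. Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For $M\ge1$ set
\[
\psi(\xi):=\tfrac12\,\chi\big(M^{-1}\log|\xi|\big)\,A^\circ\xi\cdot\xi,\qquad\xi\in\R^{N-2}.
\]
Then $\psi\in C_c^\infty(\R^{N-2})$. Since $\tr A^\circ=0$, we have $|\Delta\psi|\le C/M$, and we fix $M$ so that $|\Delta\psi|\le\frac12|\tr A|$.

In geodesic normal coordinates $\xi$ on $\partial D$ around a point $q$, let $f_k(\xi):=k^{-2}\psi(k\xi)$, and let $D_k$ be as in Proposition \ref{prop:stable}. The functions $f_k$ tend to $0$ in $C^1$ and are bounded in $C^2$. In these coordinates the second fundamental form of $\partial D_k$ is $-\kappa\,\mathrm{Id}+D^2\psi(k\xi)+O(1/k)$. At $q$, where $f_k$ and $\nabla f_k$ vanish, it is exactly $A$. For large $k$ we thus have $H_k\le\frac14\tr A<0$ everywhere, and no minimizer exists in $\Sigma_{D_k}$. Finally $\lambda_1(D_k)\to\lambda_1(D)<N-1$, because $D_k$ is the image of $D$ under diffeomorphisms converging to the identity in $C^1$.
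\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $K:=\S^2\setminus D$, which is a smooth closed disk. Here $H$ is the geodesic curvature of $\partial D$. If $H>0$ somewhere, then $K$ is not convex and (C) holds. Theorem \ref{thm:main} then applies, through (b) if $|D|\ge2\pi$ and through (a) otherwise.

If $H\le0$ everywhere, then $K$ is a disk whose boundary has nonnegative geodesic curvature. It is classical that such a disk spans a convex cone. By Proposition \ref{prop:concave}, no minimizer exists if $K$ is strictly convex. If instead $\partial K$ contains an arc of a great circle, suitable half-balls away from the vertex are minimizers.
\end{proof}

\section{The isoperimetric problem and proof of Theorem \ref{thm:iso}}

We use the following results of Ritor\'e and Rosales \cite[Propositions 3.1, 3.3, 3.7 and Theorem 3.4]{RR}. The isoperimetric profile of $\SD$ equals $I_\theta$ for some $\theta\le\theta_+$. If $\theta<\theta_+$, isoperimetric regions exist for every volume. Every isoperimetric region is bounded. For the regularity of these regions we refer to \cite[Proposition 2.3]{RR}.

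\begin{proof}[Proof of Theorem \ref{thm:iso}]
Assume (a) or (b). If $\theta\ge\min\{|D|,\theta_+\}$, Lemma \ref{lem:sym} would give $\T(\SD)\le\max\{\tau(|D|),\tau_+\}$, contradicting \eqref{eq:strict}. Hence $\theta<\theta_+$, so bounded isoperimetric regions exist. Also $\theta<|D|$, so they are not spherical sectors.

In the setting of Theorem \ref{thm:three}, this settles the case in which $H>0$ somewhere. Otherwise $\R^3\setminus\SD$ is convex, and \eqref{eq:CGR}, applied to an isoperimetric region, excludes $\theta<\theta_+$. By the equality case of \eqref{eq:CGR}, the isoperimetric regions are then exactly the half-balls resting on flat parts of $\partial\SD$. This gives the same alternative as before.
\end{proof}

\appendix
\section{Examples}

\begin{example}[Tubes of any radius]\label{ex:tube}
For $1\le k\le N-2$ and $r\in(0,\frac\pi2)$ let
\[
D_r:=\{(y,z)\in\S^{N-1}\subset\R^{k+1}\times\R^{N-1-k};\ |z|<\sin r\}.
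\]
These domains are considered in \cite[Example A.5]{IPW}, where Theorem \ref{thm:IPW} is applied for small $r$. The map $(y,z)\mapsto(y,-z)$ generates a group $G$ of order two and has no fixed point on $\partial D_r$. The function $w=y_1$ is $G$-invariant, has zero mean, and satisfies $\partial w/\partial\nu=-(\tan r)\,w$ on $\partial D_r$. By \eqref{eq:green}, the first nontrivial $G$-invariant eigenvalue is less than $N-1$. So Theorem \ref{thm:sym} gives a nonradial solution domain for every $r\in(0,\frac\pi2)$.
\end{example}

\begin{example}[Nonradial solutions without minimizers]
In Example \ref{ex:tube} take $k=N-2$. The cone is $\Sigma_m:=\{|x_N|<m|x'|\}$ with $m=\tan r$, and its complement is the union of two circular cones $K_\pm$. We claim that no minimizer exists for large $m$. In particular, simple connectedness cannot be omitted from Theorem \ref{thm:three}.

The map $(x',x_N)\mapsto(x'|x'|/\|x'\|_{\ell^1},x_N)$ is bi-Lipschitz and independent of $m$. It sends $\Sigma_m$, up to a null set, onto a union of $2^{N-1}$ convex cones, which satisfy the cone condition uniformly for $m\ge1$. So the Sobolev constants are bounded. By Proposition \ref{prop:bound}, an extremal $u_m$ is supported in an open ball of radius $R_0$ independent of $m$.

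If this ball missed $K_-$, then $u_m$, extended by zero, would be an extremal in $\R^N\setminus K_+$, because $F(u_m)\ge\tau_+$. This contradicts Proposition \ref{prop:concave}. By symmetry the ball meets both cones, and hence it lies in $B_{5R_0}(0)$.

Suppose that extremals exist along a sequence $m\to\infty$. A subsequence converges weakly in $H^1_{\rm loc}$ away from the $x_N$-axis. Since the axis is $\HH_{N-1}$-null, the limit $u$ belongs to $X(\R^N)$. The uniform bounds on the supports and on the $L^2$ norms give $\int u_m\to\int u$. Therefore $V(u)\le1$ and $F(u)\ge\tau_+>\tau_0$, which is impossible.
\end{example}

\begin{example}[Nonradial minimizers with large $\lambda_1$]
Let $D$ be any smooth proper domain and let $q\in\partial D$. We construct smooth domains $D_\e$, differing from $D$ only within distance $O(\e)$ of $q$, such that $\lambda_1(D_\e)\to\lambda_1(D)$ and \eqref{eq:strict} holds for $D_\e$. By Sections 6 and 8, minimizers of the torsional energy and of the perimeter then exist in $\Sigma_{D_\e}$ and are not spherical sectors. Taking for $D$ a small cap, $\lambda_1(D_\e)$ is as large as we wish.

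For $\psi:\R^{N-2}\to\R$ let $U_\psi:=\{(t,\xi,s)\in\R\times\R^{N-2}\times\R;\ s>\psi(\xi)\}$. If $\psi(\xi)=-(1-M|\xi|)_+$, then near $x_0=(0,0,-1)$ the set $U_\psi$ is a cone with vertex $x_0$, whose solid angle tends to $0$ as $M\to\infty$. So for large $M$ and small $\rho$, the function $v=\frac1{2N}(\rho^2-|x-x_0|^2)_+$ satisfies
\[
F(v)>\max\{\tau(|D|),\tau_+\}\,V(v)^\gamma\quad\text{in }U_\psi .
\]
This remains true if $\psi$ is replaced by a uniformly close function in $C_c^\infty(\R^{N-2})$, which we now fix.

Let $D_\e$ be obtained by moving $\partial D$ along its inner normal by $f_\e(\xi):=\e\psi(\xi/\e)$, in normal coordinates at $q$. Up to a rotation, $(\Sigma_{D_\e}-q)/\e\to U_\psi$ in $L^1_{\rm loc}$, and $|D_\e|\to|D|$. Testing with $v$ gives \eqref{eq:strict} for small $\e$.

Finally, let $s$ denote the distance from $\partial D$. The maps
\[
(\xi,s)\mapsto\Big(\xi,\ s+f_\e(\xi)\Big(1-\frac s{2\e\|\psi\|_\infty}\Big)_+\Big)
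\]
from $D$ onto $D_\e$ are uniformly bi-Lipschitz, and they equal the identity outside an $O(\e)$-neighborhood of $q$. Pull back the Rayleigh quotients to $D$. Dominated convergence gives $\limsup\lambda_1(D_\e)\le\lambda_1(D)$, while Rellich's theorem and lower semicontinuity away from $q$ give $\liminf\lambda_1(D_\e)\ge\lambda_1(D)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} Adimurthi, G. Mancini, \emph{The Neumann problem for elliptic equations with critical nonlinearity}, in: Nonlinear Analysis, Scuola Norm. Sup., Pisa, 9--25 (1991).

\bibitem{A} D. G. Afonso, \emph{Non-radial minimizers for the first eigenvalue of the Laplacian in cones and a related overdetermined problem}, arXiv:2609.12879 (2026).

\bibitem{AIP} D. G. Afonso, A. Iacopetti, F. Pacella, \emph{Energy stability for a class of semilinear elliptic problems}, J. Geom. Anal. \textbf{34} (2024); arXiv:2307.07345.

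\bibitem{BZ} J. E. Brothers, W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. \textbf{384}, 153--179 (1988).

\bibitem{BV} G. Buttazzo, B. Velichkov, \emph{The spectral drop problem}, Contemp. Math. \textbf{666}, 111--135 (2016).

\bibitem{CGR} J. Choe, M. Ghomi, M. Ritor\'e, \emph{The relative isoperimetric inequality outside convex domains in $\R^n$}, Calc. Var. Partial Differential Equations \textbf{29}, 421--429 (2007).

\bibitem{CP} M. Clapp, F. Pacella, \emph{Existence of nonradial positive and nodal solutions to a critical Neumann problem in a cone}, Math. Eng. \textbf{3} (2021); arXiv:1906.09301.

\bibitem{DET} G. David, M. Engelstein, T. Toro, \emph{Free boundary regularity for almost-minimizers}, Adv. Math. \textbf{350}, 1109--1192 (2019).

\bibitem{DT} G. David, T. Toro, \emph{Regularity of almost minimizers with free boundary}, Calc. Var. Partial Differential Equations \textbf{54}, 455--524 (2015).

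\bibitem{E} J. F. Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. \textbf{35}, 21--84 (1992).

\bibitem{F} M. M. Fall, \emph{Area-minimizing regions with small volume in Riemannian manifolds with boundary}, Pacific J. Math. \textbf{244}, 235--260 (2010).

\bibitem{FM} N. Fusco, M. Morini, \emph{Total positive curvature and the equality case in the relative isoperimetric inequality outside convex domains}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2103.03299.

\bibitem{IPW} A. Iacopetti, F. Pacella, T. Weth, \emph{Existence of nonradial domains for overdetermined and isoperimetric problems in nonconvex cones}, Arch. Ration. Mech. Anal. \textbf{245}, 1005--1058 (2022). Numbering as in arXiv:2111.09817.

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4}, 373--391 (1977).

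\bibitem{L} P. L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1}, 109--145 (1984).

\bibitem{MPV} D. Mazzoleni, B. Pellacci, G. Verzini, \emph{Asymptotic spherical shapes in some spectral optimization problems}, J. Math. Pures Appl. \textbf{135}, 256--283 (2020).

\bibitem{O} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint, github.com/openai/math (2026).

\bibitem{PT} F. Pacella, G. Tralli, \emph{Overdetermined problems and constant mean curvature surfaces in cones}, Rev. Mat. Iberoam. \textbf{36}, 841--867 (2020).

\bibitem{RR} M. Ritor\'e, C. Rosales, \emph{Existence and characterization of regions minimizing perimeter under a volume constraint inside Euclidean cones}, Trans. Amer. Math. Soc. \textbf{356}, 4601--4622 (2004).

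\bibitem{T} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3}, 697--718 (1976).

\end{thebibliography}
\end{document}
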